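# Projection-free stochastic DR-submodular maximization: one sample, acceleration, and near-optimal noisy-value complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the DR-submodular guarantees in M. Zhang's dissertation *Scalable Projection-Free Optimization* [1]. The goal is expected value $(1-1/e)\mathrm{OPT}-\varepsilon$, with the feasible set accessed only by linear maximization. First, we obtain the rate of one-sample stochastic Frank–Wolfe without Hessians or sample reuse, and even without smoothness. Second, we accelerate continuous greedy: $O(\sqrt{LR^2/\varepsilon}+\sigma^2R^2/\varepsilon^2)$ gradient samples and $O(LR^2/\varepsilon)$ linear maximizations suffice. Third, we show that the complexity with noisy function values is $\widetilde\Theta(d^2/\varepsilon^2)$, compared with $O(d^3/\varepsilon^5)$ in [1].

## 1. Setting and results

Let $X=\prod_{i=1}^d[0,a_i]$. Let $F:X\to\mathbb R_{\ge0}$ be $C^1$, monotone and DR-submodular:
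$$0\le\nabla F(y)\le\nabla F(x)\qquad\text{whenever }x\le y .$$
Vector inequalities, quotients, $\wedge$ and $\vee$ are coordinatewise, and $\|\cdot\|$ is the Euclidean norm.

Let $K\subseteq X$ be compact and convex, with $0\in K$ and $\|x\|\le R$ on $K$. We access $K$ only through the oracle $\mathrm{LMO}(q)\in\arg\max_{v\in K}\langle q,v\rangle$. Write $\mathrm{OPT}=F(x^*)=\max_KF$ and $\alpha=1-1/e$. The *error* of a random output $\hat x\in K$ is
$$\alpha\,\mathrm{OPT}-\mathbb EF(\hat x).$$
All stochastic oracles are unbiased. Unbiasedness and moment bounds hold conditionally on the past and on the query point.

### Previous results

The following are the best bounds I know for reaching error $\varepsilon$.

**Exact gradients.** For $L$-smooth $F$, continuous greedy [2, 3] uses $O(LR^2/\varepsilon)$ gradients and LMO calls. I know of no better dimension-free bound on the number of gradients, even with projections.

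**Stochastic gradients.**

- The method 1-SFW [1, Theorems 3 and 4] needs $O(\varepsilon^{-2})$ iterations, each with one sample and one LMO call. SCG++ [4] uses $O(\varepsilon^{-2})$ samples, which is optimal, and $O(\varepsilon^{-1})$ LMO calls. Both need smooth sample functions, and either stochastic Hessians or one sample evaluated at two points.
- With only bounded variance and smooth $F$, the one-sample bound is $O(\varepsilon^{-3})$ [5].
- LMO-based online algorithms give $O(\varepsilon^{-3})$ with smoothness and $O(\varepsilon^{-4})$ without it; see [6].
- Projections [7] or a separation oracle [8] allow $O(\varepsilon^{-2})$ samples.

**Noisy values.** The bound in [1, Theorem 10] is $O(d^3/\varepsilon^5)$. Suppressing dimension factors, it was improved to $O(\varepsilon^{-4})$ in [8], and to $\widetilde O(\varepsilon^{-3})$ for smooth $F$ in [9]. For set functions under a cardinality constraint, [10] recently obtained $\sqrt T$ bandit regret. That result does not cover general $F$ or $K$.

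### New results

**Theorem 1 (one sample and one LMO call).** There are algorithms that use one gradient sample $\hat g$ and one LMO call in each of $T$ iterations, with the following guarantees.

(a) If $\mathbb E\|\hat g\|^2\le G^2$ on $X\cap\{\|x\|\le R\}$, the error is at most $6GR/\sqrt T$. No smoothness is needed.

(b) If $\mathbb E\|\hat g\|^2\le G^2$ on $K$ and $\nabla F$ is $L$-Lipschitz on $K$, the error is at most $12(2G+LR)R/\sqrt T$. All queries lie in $K$.

The assumptions of [1, Theorem 3] imply those of (b). In its non-oblivious model, take $\hat g=\nabla\tilde F+\tilde F\,\nabla\log p$.

**Theorem 2 (acceleration).** Suppose $\nabla F$ is $L$-Lipschitz on $K^\downarrow=\{x\ge0:x\le y\text{ for some }y\in K\}$, with $L>0$. Suppose gradient samples on $K$ have variance at most $\sigma^2$. For every even $N\ge24$ and every batch size $b\ge1$, there is an algorithm that uses $2bN$ samples at points of $K$ and at most $30N^2$ LMO calls, and satisfies
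$$\mathbb EF(\hat x)\ \ge\ \Big(\alpha+\frac1{12N}\Big)\mathrm{OPT}-\frac{169LR^2}{N^2}-\frac{15\sigma R}{\sqrt{bN}} .$$

Take $N\asymp1+\sqrt{LR^2/\varepsilon}$ and $b\asymp1+\sigma^2R^2/(N\varepsilon^2)$. This gives error $\varepsilon$ with
$$O\Big(1+\sqrt{\frac{LR^2}{\varepsilon}}+\frac{\sigma^2R^2}{\varepsilon^2}\Big)\text{ samples}\quad\text{and}\quad O\Big(1+\frac{LR^2}{\varepsilon}\Big)\text{ LMO calls}.$$
For exact gradients, the number of gradients falls from $O(\varepsilon^{-1})$ to $O(\varepsilon^{-1/2})$. If moreover $N\ge4056LR^2/\mathrm{OPT}$, the approximation ratio is at least $\alpha+1/(24N)$, with no additive loss.

**Theorem 3 (noisy values).** Suppose a query at any $x\in X$ returns $f$ with $\mathbb Ef=F(x)$ and $\mathbb Ef^2\le B^2$.

(a) There is an algorithm that makes $O(d\log 2d)$ preliminary LMO calls, then one value query and one LMO call in each of $T\ge2$ iterations, and has error at most
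$$67\,Bd\,\ln^2(2dT)/\sqrt T .$$
No Lipschitz or smoothness constant enters.

(b) For $d\ge4$ and $T\ge d^2$, every algorithm making $T$ value queries has error at least $Bd/(224\sqrt T)$ on some instance.

For comparison with [1], suppose $F$ is $G$-Lipschitz on $X$ and the noise variance is $\sigma_0^2$. Shrink $X$ to the smallest box containing $K$, and subtract from each query an independent query at $0$. Then $B^2=2\sigma_0^2+dG^2R^2$ is valid for $F-F(0)$, so $\widetilde O((d^2\sigma_0^2+d^3G^2R^2)/\varepsilon^2)$ queries suffice.

**Scope.** Theorems 1(a) and 3 query $F$ at points of $X$ outside $K$. The black-box method of [1] leaves $K$ only slightly, and the methods of [8] query inside $K$. Theorem 2 uses mini-batches to reach its LMO count, and I do not claim that its $N^{-2}$ term is optimal. Unlike 1-SFW, our step sizes use the problem constants. The minimization results of [1] are not addressed.

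### Standard facts

Two nonnegative vectors of norm at most $R$ are at distance at most $\sqrt2R$. The function $F$ is concave along nonnegative directions, so for $x\le y$,
$$\langle\nabla F(y),y-x\rangle\le F(y)-F(x)\le\langle\nabla F(x),y-x\rangle. \tag{1}$$
Taking $y=x\vee x^*$ gives
$$\mathrm{OPT}-F(x)\le\langle\nabla F(x),x^*-x\wedge x^*\rangle\le\langle\nabla F(x),x^*\rangle. \tag{2}$$

Let $z_{t+1}=\Pi_C(z_t+\eta c_t)$, where $\Pi_C$ is projection onto a closed convex set $C$. Expanding $\|z-z_{t+1}\|^2$ and telescoping gives, for every $z\in C$ and every interval $I$ with first index $j$,
$$\sum_{t\in I}\langle c_t,z-z_t\rangle\le\frac{\|z-z_j\|^2}{2\eta}+\frac\eta2\sum_{t\in I}\|c_t\|^2. \tag{3}$$

## 2. Proof of Theorem 1

We never estimate the gradient accurately. Instead, one online learner chooses the velocity of the greedy path, in the spirit of [11]. A dual variable ties the learner to the LMO outputs, as in projection-free nonsmooth convex optimization [12].

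Let $Y=X\cap\{\|x\|\le R\}$. Projection onto $Y$ is a scaling followed by clipping, so it needs only a scalar search. Fix $\Lambda>0$ and set $y_1=q_1=0$. Given vectors $c_t$ specified below, iterate
$$v_t=\mathrm{LMO}(q_t),\qquad y_{t+1}=\Pi_Y\Big(y_t+\frac{R}{\Lambda\sqrt T}(c_t-q_t)\Big),$$
$$q_{t+1}=\Pi_{\{\|q\|\le\Lambda\}}\Big(q_t+\frac{\Lambda}{R\sqrt T}(y_t-v_t)\Big).$$

**Lemma 4.** If $\mathbb E\|c_t\|^2\le\Lambda^2$ for all $t$, then every fixed interval $I\subseteq\{1,\dots,T\}$ satisfies
$$\mathbb E\Big[\sum_{t\in I}\langle c_t,x^*-y_t\rangle+\Lambda\Big\|\sum_{t\in I}(y_t-v_t)\Big\|\Big]\le6\Lambda R\sqrt T .$$

*Proof.* Apply (3) to both sequences. For the second, maximize over the comparator in the ball. This gives
$$\mathbb E\sum_I\langle c_t-q_t,x^*-y_t\rangle\le3\Lambda R\sqrt T,$$
$$\Lambda\Big\|\sum_I(y_t-v_t)\Big\|-\sum_I\langle q_t,y_t-v_t\rangle\le3\Lambda R\sqrt T .$$
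Add these and use $\langle q_t,v_t-x^*\rangle\ge0$. ∎

Let $x(s)$ and $w(s)$, for $s\in[0,1]$, be the paths from $0$ with velocities $y_t$ and $v_t$ on $[(t-1)/T,t/T]$. Then $x(s)\in Y$ and $w(s)\in K$. Put $Q=x-w$. The output is $\hat x=w(1)$.

In case (a), set $p=x$ and $\Lambda=G$. In case (b), set $p=w$ and $\Lambda=2G+LR$. At iteration $t$, draw $s_t$ uniformly from $[(t-1)/T,t/T]$ and take
$$c_t=e^{s_t-1}\hat g(p(s_t)).$$

Define $\psi(s)=e^{s-1}\nabla F(p(s))$ and $J=\int_0^1\langle\psi,x^*-\dot x\rangle\,ds$. The $t$-th segment of each path is fixed before $s_t$ is drawn. Hence
$$\mathbb EJ=\frac1T\,\mathbb E\sum_{t=1}^T\langle c_t,x^*-y_t\rangle .$$
By (2), $\frac d{ds}[e^{s-1}F(p)]\ge e^{s-1}\mathrm{OPT}-\langle\psi,x^*-\dot p\rangle$. Integrating,
$$\alpha\,\mathrm{OPT}-F(p(1))\le\int_0^1\langle\psi,x^*-\dot p\rangle\,ds. \tag{4}$$

**Case (a).** The function $F$ is $G$-Lipschitz on $Y$. By (4) and Lemma 4, the error is at most $\mathbb E[J+G\|Q(1)\|]\le6GR/\sqrt T$.

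**Case (b).** The right side of (4) equals $J+\int_0^1\langle\psi,\dot Q\rangle\,ds$. The map $\psi$ is bounded by $G$ and is $(G+LR)$-Lipschitz. Integration by parts gives
$$\mathbb E\int_0^1\langle\psi,\dot Q\rangle\,ds\le G\,\mathbb E\|Q(1)\|+(G+LR)\int_0^1\mathbb E\|Q(s)\|\,ds\le\Lambda\max_s\mathbb E\|Q(s)\|.$$
The function $\mathbb E\|Q(s)\|$ is convex between grid points, so its maximum is attained at a deterministic point $k/T$. Apply Lemma 4 to $\{1,\dots,k\}$ and to $\{k+1,\dots,T\}$, and drop the second norm term. The error is at most $12\Lambda R/\sqrt T$. ∎

## 3. Proof of Theorem 2

A change of velocity moves the next greedy iterate by only $1/N$ times as much. The extragradient method [13] therefore has average regret $O(LR^2/N^2)$ along the path when gradients are exact. The obstacle is that discretizing the path still loses order $\mathrm{OPT}/N$.

We recover this loss from the overlap $x\wedge x^*$ in (2). When the gain from overlap is small, we show that doubling the midpoint of the path gives a ratio well above $\alpha$.

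We may assume $F(0)=0$, because the algorithm uses only gradients and the claimed coefficient of $\mathrm{OPT}$ is below $1$. Put $h=1/N$, $n=N/2$ and $\lambda=24h\le1$. Define the corrected gradient
$$A(x)=\nabla F(x)-\lambda\,(\nabla F(x)\wedge Lx).$$

### 3.1 Two structural lemmas

**Lemma 5.** For $x\in K$, we have $\langle A(x),x^*\rangle\ge\mathrm{OPT}-F(x)-\zeta$, where $\zeta=\lambda^2LR^2/4$.

*Proof.* Let $g=\nabla F(x)$ and $m=g\wedge Lx$. We claim that
$$\lambda m_ix_i^*\le g_i(x_i\wedge x_i^*)+\lambda^2L(x_i^*)^2/4 .$$
If $x_i^*\le x_i$, this follows from $\lambda m_i\le g_i$. Otherwise, use $\lambda m_ix_i^*\le m_i^2/L+\lambda^2L(x_i^*)^2/4$ and $m_i^2\le Lg_ix_i$. Sum over $i$ and apply (2). ∎

**Lemma 6.** Let $0=x_0\le x_1\le\dots\le x_n$ with $2x_n\in K$. Define
$$\xi_t=F(x_t)-F(x_{t-1})-\langle\nabla F(x_t),x_t-x_{t-1}\rangle,\qquad o_t=\langle\nabla F(x_t)\wedge Lx_t,\ x_t-x_{t-1}\rangle .$$
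Then $\xi_t,o_t\ge0$, and
$$F(2x_n)\ge2F(x_n)-2\sum_{t\le n}\xi_t-4\sum_{t\le n}o_t .$$

*Proof.* Nonnegativity follows from (1) and monotonicity.

For each $i$, the quantity $\partial_iF(x_t)-Lx_{t,i}$ is nonincreasing in $t$ and nonnegative at $t=0$. Let $\tau_i\le n$ be the last index at which it is nonnegative, and put $p_i=x_{\tau_i,i}$. Then $\sum_{t\le n}o_t=O_1+O_2$, where
$$O_1=\sum_i\sum_{1\le t\le\tau_i}Lx_{t,i}(x_{t,i}-x_{t-1,i})\ge\frac L2\|p\|^2,$$
$$O_2=\sum_i\sum_{\tau_i<t\le n}\partial_iF(x_t)(x_{t,i}-x_{t-1,i}).$$
Since $\nabla F(x_t)\le\nabla F(0)$,
$$F(x_n)-\sum_{t\le n}\xi_t=\sum_{t\le n}\langle\nabla F(x_t),x_t-x_{t-1}\rangle\le\langle\nabla F(0),p\rangle+O_2 .$$
The segment from $0$ to $2p$ lies in $K^\downarrow$. By monotonicity and smoothness,
$$F(2x_n)\ge F(2p)\ge2\langle\nabla F(0),p\rangle-2L\|p\|^2\ge2F(x_n)-2\sum_{t\le n}\xi_t-2O_2-4O_1.\qquad∎$$

### 3.2 The algorithm

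Let $\bar\sigma=\sigma/\sqrt b$ and $\beta=4L/N+\bar\sigma\sqrt N/R$. Let $\hat A(x)=\bar g-\lambda(\bar g\wedge Lx)$, where $\bar g$ is the mean of $b$ fresh samples at $x$.

The map $(g,x)\mapsto g-\lambda(g\wedge Lx)$ is $1$-Lipschitz in $g$ and $L$-Lipschitz in $x$. Its nonlinear part is $\lambda$-Lipschitz in $g$. Thus $A$ is $2L$-Lipschitz on $K$ and, conditionally on the past,
$$\mathbb E\|\hat A(x)-A(x)\|^2\le\bar\sigma^2,\qquad\|\mathbb E\hat A(x)-A(x)\|\le\lambda\bar\sigma. \tag{5}$$

Let $P(u,g)$ be a point $p\in K$ satisfying
$$\langle g-\beta(p-u),v-p\rangle\le h\beta R^2\qquad\text{for all }v\in K. \tag{6}$$
As in conditional gradient sliding [14], we find it by running Frank–Wolfe on $\frac\beta2\|p-u\|^2-\langle g,p\rangle$. Condition (6) is a bound on the Frank–Wolfe gap of this function.

By [15, Theorem 2], for a convex $\beta$-smooth function on a compact convex set of diameter $D$, one of the first $k\ge2$ Frank–Wolfe iterates has gap at most $27\beta D^2/(4(k+2))$. Here $D^2\le2R^2$, so $15N$ LMO calls suffice.

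Set $x_0=u_0=0$. For $t=1,\dots,N$, compute
$$g_t'=\hat A(x_{t-1}+hu_{t-1}),\qquad y_t=P(u_{t-1},g_t'),\qquad x_t=x_{t-1}+hy_t,$$
$$g_t=\hat A(x_t),\qquad u_t=P(u_{t-1},g_t).$$
Output $2x_n$ with probability $2h$, and $x_N$ otherwise.

All query points and both possible outputs are convex combinations of points of $K$. The oracle counts are as stated.

### 3.3 Regret

Apply (6) to $u_t$ with $v=x^*$, and to $y_t$ with $v=u_t$:
$$\langle g_t,x^*-u_t\rangle\le\tfrac\beta2\big(\|x^*-u_{t-1}\|^2-\|x^*-u_t\|^2-\|u_t-u_{t-1}\|^2\big)+h\beta R^2,$$
$$\langle g'_t,u_t-y_t\rangle\le\tfrac\beta2\big(\|u_t-u_{t-1}\|^2-\|u_t-y_t\|^2-\|y_t-u_{t-1}\|^2\big)+h\beta R^2 .$$
By Young's inequality,
$$\langle g_t-g_t',u_t-y_t\rangle\le\frac{\|g_t-g_t'\|^2}{2\beta}+\frac\beta2\|u_t-y_t\|^2 .$$
By (5) and the Lipschitz bound on $A$,
$$\mathbb E\|g_t-g_t'\|^2\le12L^2h^2\,\mathbb E\|y_t-u_{t-1}\|^2+6\bar\sigma^2 .$$

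Add the first three inequalities and take expectations. Since $\beta^2\ge12L^2h^2$, the terms in $\|y_t-u_{t-1}\|^2$ have a nonpositive total. Put $r_t=\langle A(x_t),x^*-y_t\rangle$. The point $y_t$ is fixed before $g_t$ is sampled, so the bias bound in (5) yields
$$\mathbb Er_t\le\tfrac\beta2\,\mathbb E\big(\|x^*-u_{t-1}\|^2-\|x^*-u_t\|^2\big)+2h\beta R^2+\frac{3\bar\sigma^2}\beta+\sqrt2\,\lambda\bar\sigma R .$$
We have $\sqrt2\,\lambda\le\sqrt{2\lambda}\le7/\sqrt N$. Therefore every interval $I\subseteq\{1,\dots,N\}$ satisfies
$$h\sum_{t\in I}\mathbb Er_t\le3h\beta R^2+\frac{3\bar\sigma^2}\beta+\frac{7\bar\sigma R}{\sqrt N}\le\frac{12LR^2}{N^2}+\frac{13\bar\sigma R}{\sqrt N}=:\rho. \tag{7}$$

### 3.4 Combining the two outputs

Define $\xi_t,o_t\ge0$ as in Lemma 6 for all $t\le N$, and put $\Delta_t=\mathrm{OPT}-F(x_t)$. By these definitions,
$$\Delta_{t-1}-\Delta_t=h\langle A(x_t),y_t\rangle+\xi_t+\lambda o_t .$$
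Lemma 5 then gives
$$(1+h)\Delta_t\le\Delta_{t-1}+h(r_t+\zeta)-(\xi_t+\lambda o_t).$$

Unroll this recursion up to time $k\le N$. The weights $(1+h)^{-(k-t+1)}$ increase with $t$ and lie in $[1/e,1]$. By Abel summation and (7), the weighted sum of $h\,\mathbb Er_t$ is at most $\rho$. Put
$$W=\mathbb E\sum_{t\le n}(\xi_t+\lambda o_t)\ge0,\qquad\mathcal E=\rho+\zeta=\frac{156LR^2}{N^2}+\frac{13\bar\sigma R}{\sqrt N}.$$
For $k\in\{n,N\}$ we obtain
$$\mathbb E\Delta_k\le(1+h)^{-k}\mathrm{OPT}+\mathcal E-W/e .$$

The inequality $(1+1/N)^{N+1/2}\ge e$ gives $(1+h)^{-N}\le e^{-1}+0.184h$. Since $h\le1/24$, it follows that $(1+h)^{-n}\le0.615$. Using Lemma 6 for the second line,
$$\mathbb EF(x_N)\ge(\alpha-0.184h)\,\mathrm{OPT}-\mathcal E+W/e,$$
$$\mathbb EF(2x_n)\ge0.77\,\mathrm{OPT}-2\mathcal E-4W/\lambda .$$

Average these with weights $1-2h$ and $2h$.

- The coefficient of $W$ is $(1-2h)/e-1/3\ge11/(12e)-1/3>0$.
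- The coefficient of $\mathrm{OPT}$ is at least $\alpha-0.184h+2h(0.77-\alpha)\ge\alpha+h/12$.
- The additive loss is $(1+2h)\mathcal E\le\frac{13}{12}\mathcal E$.

This proves Theorem 2. ∎

## 4. Proof of Theorem 3(a)

The usual additive smoothing trades bias against variance. We use a multiplicative smoothing of constant relative width. The smoothed function need not be close to $F$, but it satisfies the greedy inequality against $F$ exactly.

Scale so that $B=1$. Then $0\le F\le1$. Extend $F$ to $\mathbb R^d_{\ge0}$ by $F(x)=F(x\wedge a)$, which can be queried at $x\wedge a\in X$. The extension is bounded and Lipschitz. Its right partial derivatives
$$\partial_i^+F(x)=\partial_iF(x\wedge a)\,\mathbf 1[x_i<a_i]$$
are nonnegative and nonincreasing in $x$. In particular, it is still concave along nonnegative directions.

### 4.1 A lossless smoothing

Let $\gamma_1,\dots,\gamma_d$ be independent with density $re^{-r}$ on $(0,\infty)$. Then $\mathbb E\gamma_i^{-1}=1$ and $\mathbb E(2-\gamma_i)^2=2$. For $x\in(0,\infty)^d$, define
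$$H(x)=\mathbb EF(x/\gamma).$$

**Lemma 7.**

(i) $H$ is $C^1$, monotone and DR-submodular, and $0\le H\le F$.

(ii) $x_i\,\partial_iH(x)=\mathbb E[(2-\gamma_i)F(x/\gamma)]$.

(iii) $\langle\nabla H(x),u\rangle\ge F(u)-H(x)$ for every $u\ge0$.

*Proof.* Let $Z=x/\gamma$. The density of $Z_i$ is $x_i^2r^{-3}e^{-x_i/r}$. Since $F$ is bounded, we may differentiate this density under the integral. This shows that $H$ is $C^1$ and proves (ii).

Since $F$ is Lipschitz and $\mathbb E\gamma_i^{-1}<\infty$, dominated convergence also gives
$$\partial_iH(x)=\mathbb E[\gamma_i^{-1}\partial_i^+F(Z)]. \tag{8}$$
This is nonnegative and nonincreasing in $x$. As $\mathbb EZ_i=x_i$, Jensen's inequality applied one coordinate at a time gives $H\le F$. This proves (i).

For (iii), monotonicity and diminishing returns give
$$F(u)-F(Z)\le F(Z\vee u)-F(Z)\le\sum_i\big[F(Z\vee u_ie_i)-F(Z)\big].$$
Fix $i$ with $u_i>0$ and condition on the other coordinates of $Z$. Let $\phi$ be $F$ as a function of coordinate $i$. By (8), it suffices to prove
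$$\mathbb E[\phi(Z_i\vee u_i)-\phi(Z_i)]\le u_i\,\mathbb E[\gamma_i^{-1}\phi'_+(Z_i)]. \tag{9}$$

The function $\phi$ is concave, nondecreasing, Lipschitz and eventually constant. Hence $\phi(r)=\phi(0)+\int\min(r,c)\,d\mu(c)$ for the finite positive measure $\mu=-d\phi_+'$ on $(0,\infty)$. By Tonelli's theorem, it is enough to check (9) for $\phi(r)=\min(r,c)$.

Put $m=\min(u_i,c)$. The left side of (9) is
$$\mathbb E(m-Z_i)_+=\int_{x_i/m}^\infty(mr-x_i)e^{-r}\,dr=me^{-x_i/m}.$$
The right side is $u_i\int_{x_i/c}^\infty e^{-r}dr=u_ie^{-x_i/c}$. Now (9) follows from $m\le u_i$ and $m\le c$. ∎

The underlying identity is $\mathbb E\min(Z_i,c)=c(1-e^{-x_i/c})$. Poisson rounding [16] has this form at the single scale $c=1$. The distribution above has it at every scale.

### 4.2 Normalizing $K$

Fix at zero, and delete, all coordinates that vanish on $K$. This can only decrease $d$, and the problem is trivial if none remain.

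We find a positive $z\in K$ such that $\sum_iv_i/z_i\le2d$ for all $v\in K$, by an iteration in the style of [17]. Start from $z=\frac1d\sum_i\mathrm{LMO}(e_i)$. While $v=\mathrm{LMO}(\mathbf 1/z)$ violates the bound, replace $z$ by $(dz+v)/(d+1)$. Each replacement multiplies $\prod_iz_i$ by
$$\Big(\frac d{d+1}\Big)^d\prod_i\Big(1+\frac{v_i}{dz_i}\Big)\ge\frac3e>1 .$$
The initial product is within a factor $d^d$ of its maximum over $K$. So the process ends after $O(d\log2d)$ LMO calls.

Rescaling coordinates preserves all hypotheses. We may therefore assume
$$\mathbf 1\in K\subseteq\{x\ge0:\|x\|_1\le2d\}.$$

### 4.3 The algorithm

Put $\ell=\ln(2dT)\ge1$ and $\eta=\ell/\sqrt T$. We may assume $\eta\le1/10$, since otherwise the claimed bound exceeds $\mathrm{OPT}$.

We use a geometric time grid:
$$\kappa=T^{1/T}-1,\qquad h_t=\frac{\kappa(1+\kappa)^{t-1}}T,\qquad\pi_t=\prod_{j=t}^T(1+h_j)^{-1}.$$
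These parameters satisfy
$$\sum_{t=1}^Th_t=1-\frac1T,\qquad h_t\le\kappa\le\frac{2\ell}T,\qquad\sum_{t=1}^Th_t^2\le\kappa\le\kappa\ell\le2\eta^2. \tag{10}$$

Let $Y=\{y\ge\mathbf 1/T:\|y\|_1\le2d\}$. For positive scalars, let $D(u,y)=u\ln(u/y)-u+y$. Start from $x_0=\mathbf 1/T$, $y_1=\mathbf 1$ and $q_1=0$. For $t=1,\dots,T$:

1. Set $x_t=x_{t-1}+h_ty_t$ and $v_t=\mathrm{LMO}(q_t)$.
2. Draw a fresh $\gamma$ and query the value $f_t$ at $(x_t/\gamma)\wedge a$. Set $g_{t,i}=(2-\gamma_i)f_t/x_{t,i}$.
3. For each $i$, set
$$\omega_{t,i}=\frac{h_t}{x_{t,i}}+\kappa,\qquad c_{t,i}=\frac{h_t(\pi_tg_{t,i}-q_{t,i})}{\omega_{t,i}},\qquad\theta_{t,i}=\min(\eta c_{t,i},1)+3\eta^2 .$$
4. Update
$$y_{t+1}=\arg\min_{y\in Y}\sum_i\omega_{t,i}D\big(y_i,\ y_{t,i}e^{\theta_{t,i}}\big),\qquad q_{t+1}=\Pi_{\{\|q\|\le1\}}\Big(q_t+\frac{h_t(y_t-v_t)}{4d\eta}\Big).$$

With $r=\|\sum_th_t(y_t-v_t)\|$, output
$$\hat x=\frac{\sum_th_tv_t+(1/T+r)\mathbf 1}{1+r}.$$
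This is a convex combination of points of $K$.

The minimizer in step 4 has coordinates $\max(1/T,\ y_{t,i}e^{\theta_{t,i}-\nu/\omega_{t,i}})$ for one scalar $\nu\ge0$, so it needs only a scalar search. Weighted entropy with a correction term is a known online learning technique; see [18].

### 4.4 Regret

Let $u=(1-1/T)x^*+\mathbf 1/T$, which lies in $K\cap Y$. Define
$$J=\sum_t\pi_th_t\langle\nabla H(x_t),u-y_t\rangle .$$

**Lemma 8.** $\mathbb E[J+r]\le66\,d\ell\eta$.

*Proof.* Let $\mathbb E_t$ condition on everything before step 2 of iteration $t$. This fixes $x_t,y_t,q_t$ and $\omega_t$.

*Moments.* By Lemma 7(ii), $\mathbb E_tg_t=\nabla H(x_t)$. Also $\mathbb E_t(x_{t,i}g_{t,i})^2\le\mathbb E(2-\gamma_i)^2=2$. The number $c_{t,i}$ is a combination of $x_{t,i}g_{t,i}$ and $-q_{t,i}$ with nonnegative coefficients of sum at most $1$. Hence $\mathbb E_tc_{t,i}^2\le2$, and $\mathbb E_t\theta_{t,i}^2\le4\eta^2+18\eta^4\le5\eta^2$.

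We have $z-z^2/4\le\min(z,1)\le z$ for all $z$, and $e^\theta-1\le\theta+\theta^2$ for $\theta\le3/2$. Therefore
$$\mathbb E_t\theta_{t,i}\ge\eta\,\mathbb E_tc_{t,i}+2\eta^2,\qquad\mathbb E_t(e^{\theta_{t,i}}-1)\le\eta\,\mathbb E_tc_{t,i}+8\eta^2. \tag{11}$$

*Potential.* Write $D_{t,i}=D(u_i,y_{t,i})$. Both arguments lie in $[1/T,2d]$, so $0\le D_{t,i}\le\ell u_i+y_{t,i}$. The Pythagorean inequality for Bregman projections gives
$$\sum_i\omega_{t,i}\big[u_i\theta_{t,i}-y_{t,i}(e^{\theta_{t,i}}-1)\big]\le\sum_i\omega_{t,i}(D_{t,i}-D_{t+1,i}). \tag{12}$$

We have $\omega_{1,i}\le2\kappa$. Since $x_t$ increases, $\omega_{t,i}\le(1+\kappa)\omega_{t-1,i}$, and so $\omega_{t,i}-\omega_{t-1,i}\le\kappa\omega_{t,i}$. Summing by parts and using (10), the right side of (12), summed over $t$, is at most
$$2\kappa(2d\ell+d)+\kappa\sum_{t,i}\omega_{t,i}(\ell u_i+y_{t,i})\le12d\eta^2+2\eta^2\sum_{t,i}\omega_{t,i}(u_i+y_{t,i}).$$
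Take expectations and use (11) on the left side of (12). The terms $2\eta^2\omega_{t,i}u_i$ cancel, leaving
$$\mathbb E\sum_{t,i}\omega_{t,i}c_{t,i}(u_i-y_{t,i})\le12d\eta+10\eta\,\mathbb E\sum_{t,i}\omega_{t,i}y_{t,i}.$$

Since $x_{0,i}=1/T$ and $x_{T,i}\le2d$, the last sum satisfies
$$\sum_{t,i}\omega_{t,i}y_{t,i}=\sum_{t,i}\frac{x_{t,i}-x_{t-1,i}}{x_{t,i}}+\kappa\sum_t\|y_t\|_1\le\sum_i\ln\frac{x_{T,i}}{x_{0,i}}+4d\ell\le5d\ell .$$
Substituting the definition of $c_{t,i}$, we obtain
$$\mathbb E\Big[J+\sum_th_t\langle q_t,y_t-u\rangle\Big]\le62\,d\ell\eta. \tag{13}$$

*The dual sequence.* Since $\|y_t-v_t\|^2\le8d^2$, (3) and (10) give
$$r\le\sum_th_t\langle q_t,y_t-v_t\rangle+4d\eta\le\sum_th_t\langle q_t,y_t-u\rangle+4d\eta .$$
The second inequality uses $u\in K$. Combine this with (13). ∎

### 4.5 Conclusion

Put $\Delta_t=F(u)-H(x_t)$. Inequality (1) for $H$ and Lemma 7(iii) give
$$(1+h_t)\Delta_t\le\Delta_{t-1}+h_t\langle\nabla H(x_t),u-y_t\rangle .$$
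Unrolling, $\Delta_T\le\pi_1F(u)+J$.

By (10), $\ln(1/\pi_1)\ge\sum_t(h_t-h_t^2)\ge1-1/T-\kappa$. Hence $\pi_1\le1/e+1/T+\kappa$. Monotonicity and concavity along rays give $F(u)\ge(1-1/T)\mathrm{OPT}$. Thus
$$F(x_T)\ge H(x_T)\ge\alpha\,\mathrm{OPT}-2/T-\kappa-J .$$

Finally, $x_T\le(1+r)\hat x$ by the definition of $r$. Concavity along rays and $0\le F\le1$ give
$$F(\hat x)\ge\frac{F(x_T)}{1+r}\ge F(x_T)-r .$$
Since $2/T+\kappa\le4\eta^2\le\eta$, Lemma 8 bounds the error by $67\,d\ell\eta=67\,d\ell^2/\sqrt T$. ∎

## 5. Proof of Theorem 3(b)

This is a standard Assouad-type argument. Let $X=[0,1]^d$. Form $m=\lfloor d/4\rfloor\ge d/7$ disjoint blocks of four coordinates, and write $x_{j,i}$ for coordinate $i$ of block $j$. Let $K\subseteq X$ consist of the points whose sum in each block is at most $1$.

Put $\tau=B/(4\sqrt T)$. For $\vartheta\in\{1,2,3,4\}^m$, define
$$F_\vartheta(x)=\tau\sum_{j=1}^mx_{j,\vartheta_j}.$$
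Then $\mathrm{OPT}=m\tau$. The oracle adds independent $\mathcal N(0,B^2/2)$ noise. Since $T\ge d^2$, we have $F_\vartheta\le B/16$, so the second-moment condition holds.

Fix $j$ and compare $F_\vartheta$ with the instance in which the $j$-th summand is removed. The mean of each response changes by at most $\tau$. By the chain rule, the Kullback–Leibler divergence between the two transcripts is at most $T\tau^2/B^2=1/16$. By Pinsker's inequality, their total variation distance is at most $1/4$.

Draw $\vartheta$ uniformly. In the modified instance, the output is independent of $\vartheta_j$, so $\mathbb E\hat x_{j,\vartheta_j}\le1/4$. In the true instance, therefore, $\mathbb E\hat x_{j,\vartheta_j}\le1/2$.

Summing over $j$, the error averaged over $\vartheta$ is at least
$$\Big(\alpha-\frac12\Big)m\tau\ge\frac{m\tau}8\ge\frac{Bd}{224\sqrt T}.$$
Some $\vartheta$ has error at least this average. ∎
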